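\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\glp}{\mathsf{GLP}_\prec}
\newcommand{\dm}[1]{\langle #1\rangle}
\newcommand{\pr}[1]{[#1]_T}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\Prf}{\mathtt{Prf}}
\newcommand{\Val}{\mathtt{Val}}
\newcommand{\Sel}{\mathtt{Sel}}
\newcommand{\peq}{\preccurlyeq}
\newcommand{\seq}{\succcurlyeq}

\begin{document}

\title{Uniform completeness and embedding theorems for transfinite provability logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fern\'andez-Duque and Joosten proved that the transfinite provability logic $\glp$ is complete for its $\omega$-rule interpretation over sound second-order theories $T$ of sufficient strength. We remove the soundness hypothesis. The logic of $T$ is always $\glp$ or $\glp$ plus the negation of one worm, all these logics occur, and a single interpretation witnesses completeness for all formulas at once.

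We then ask which modal theories are exactly the set of formulas provable under some interpretation. We give a full answer when $T$ is not $\Sigma^0_1$-sound, and a decidable criterion for finitely axiomatized modal theories when $T$ is sound. For infinite axiomatizations we show that, unlike in the unimodal case, the answer depends on the sound theory $T$.
\end{abstract}

\section{Introduction}

When $\Box$ is read as provability in a formal theory $T$, modal formulas become statements about what $T$ can prove, and one may ask which of them $T$ itself can verify. For sound $T$, Solovay \cite{Sol} showed that the answer is the logic $\mathsf{GL}$. His theorem was later strengthened in three ways. Visser \cite{Vis} dropped soundness: the logic of any $T$ is $\mathsf{GL}$ or $\mathsf{GL}+\Box^n\bot$ for some $n$. Artemov, Avron, Boolos, Montagna and Visser found that one interpretation serves for all formulas (see \cite{Boo}). Finally, Shavrukov \cite{Sha} determined which recursively enumerable (r.e.) sets of modal formulas consist of exactly the formulas provable under some interpretation; see also Zambella \cite{Zam}.

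Japaridze \cite{Jap} extended Solovay's theorem to a logic $\mathsf{GLP}_\omega$ with one modality for each finite number of nested $\omega$-rules. Fern\'andez-Duque and Joosten \cite{FJ} continued the hierarchy along any recursive well-order $\prec$. They proved that the resulting logic $\glp$ is sound and complete for every \emph{sound} representable extension $T$ of $\mathrm{ACA}_0$ which proves that $\prec$ is well-ordered and that the hierarchy exists. The journal version of \cite{FJ} and Joosten \cite{Joo} extend this to other hierarchies of provability predicates. For $\mathsf{GLP}_\omega$, it is known that soundness can be weakened to the consistency of $T$ with each of its $n$-consistency statements (see \cite{BG}). Beklemishev \cite{BekU} has also characterized the formulas of $\mathsf{GLP}_\omega$ that have a provable interpretation in Peano Arithmetic, and the rules that are arithmetically admissible.

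Our aim is to carry all three strengthenings of Solovay's theorem to the setting of \cite{FJ}. We keep the hypotheses of that paper other than soundness, and call theories satisfying them \emph{suitable}. A \emph{worm} is a formula $\dm{\xi_1}\cdots\dm{\xi_n}\top$. A set $S$ of modal formulas is \emph{realized} in $T$ if, under some recursive interpretation, $T$ proves the members of $S$ and no other modal formulas. We prove the following for suitable $T$.
\begin{enumerate}
\item The provability logic of $T$ is $\glp$ if $T$ refutes no worm, and otherwise it is $\glp+\neg W$ for the least worm $W$ that $T$ refutes. This logic is realized in $T$ by a single interpretation (Theorem \ref{ThmComplete}).
\item If $T$ proves a false $\Sigma^0_1$ sentence, a modal theory is realized in $T$ if and only if it is r.e.\ and refutes the same worms as $T$ (Theorem \ref{ThmUnsound}). Hence \emph{every} r.e.\ modal theory is realized in some finite extension of any given sound $T$ (Corollary \ref{CorAll}).
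\item If $T$ is sound, a finitely axiomatized modal theory is realized in $T$ if and only if it has a strong disjunction property, and this is decidable (Theorem \ref{ThmSound}).
\item Finite axiomatizability cannot be dropped from the previous item. For every sound $T$ there is a true $\Pi^0_3$ sentence $\pi$ such that $T+\pi$ realizes a modal theory which $T$ does not (Theorem \ref{ThmSharp}).
\end{enumerate}
The first result contains the completeness theorem of \cite{FJ}, since sound theories refute no worms. Its uniformity has no counterpart in Japaridze's first-order setting, where each sentence $\theta$ satisfies $\theta\to[n]\theta$ for some $n$. The last result is a departure from $\mathsf{GL}$, for which Shavrukov's criterion is the same over all $\Sigma^0_1$-sound theories.

\paragraph{Plan of the paper} Sections \ref{SecModal} and \ref{SecOmega} collect the modal and arithmetic background. Section \ref{SecTab} introduces the finite trees that we use in place of Kripke models. Section \ref{SecCom} embeds them into arithmetic and proves the completeness theorem. Sections \ref{SecUnsound} and \ref{SecSound} treat realizations in unsound and in sound theories, and Appendix \ref{AppSharp} shows what goes wrong for infinite axiomatizations.

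\section{The logic $\glp$ and its theories}\label{SecModal}

Fix a recursive well-order $\prec$ on the natural numbers. As indices of modalities, $0,1,2,3$ denote its first four elements. Modal formulas are generated from $\bot$ and countably many variables by $\neg$, $\wedge$ and the operators $[\xi]$; we put $\top=\neg\bot$ and $\dm\xi=\neg[\xi]\neg$. The logic $\glp$ is the least normal polymodal logic containing L\"ob's axiom $[\xi]([\xi]\phi\to\phi)\to[\xi]\phi$ for all $\xi$ and, for $\xi\prec\zeta$, the axioms
\[
[\xi]\phi\to[\zeta]\phi,\qquad\qquad \dm\xi\phi\to[\zeta]\dm\xi\phi .
\]
It proves $[\xi]\phi\to[\xi][\xi]\phi$.

A \emph{modal theory} is a set $S\supseteq\glp$ closed under modus ponens and necessitation, but not necessarily under substitution. We write $\glp+\Phi$ for the least modal theory containing $\Phi$. Since $\alpha\wedge[0]\alpha$ implies $[\xi](\alpha\wedge[0]\alpha)$ for every $\xi$, we have
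\begin{equation}\label{EqDed}
\phi\in\glp+\alpha\iff\glp\vdash\alpha\wedge[0]\alpha\to\phi .
\end{equation}
We say that $S$ \emph{refutes} $\phi$ if $\neg\phi\in S$, and that $\phi$ is \emph{$S$-consistent} otherwise.

For worms $A,B$ (including $\top$), let $A<_0B$ mean $\glp\vdash B\to\dm0A$. We use the following results of Beklemishev \cite{BekV} and of Beklemishev, Fern\'andez-Duque and Joosten \cite{BFJ}.

\begin{lemma}\label{LemKnown}
The logic $\glp$ is decidable. The relation $<_0$ is a strict well-order on worms modulo provable equivalence. A conjunction of two worms is provably equivalent to a worm, and hence so is any formula built from $\top$ by conjunctions and diamonds.
\end{lemma}

\begin{lemma}\label{LemLeast}
For worms $W$ and $A$, the theory $\glp+\neg W$ refutes $A$ if and only if $A\not<_0W$. Hence a modal theory whose least refuted worm is $W$ refutes the same worms as $\glp+\neg W$.
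\end{lemma}

\begin{proof}
If $A\not<_0W$, then $A$ implies $W$ or implies $\dm0W$, and both are refuted. If $A<_0W$, then $[0]\neg A$ implies $\neg W\wedge[0]\neg W$. Were $A$ refuted, \eqref{EqDed} and L\"ob's rule would give $\glp\vdash\neg A$, and so $A<_0A$.
\end{proof}

For a maximal $\glp$-consistent set $\Gamma$, let $\Gamma^\xi=\{\psi:[\xi]\psi\in\Gamma\}$. As in any normal logic, $\dm\xi\theta\in\Gamma$ if and only if $\Gamma^\xi\cup\{\theta\}$ extends to a maximal consistent set. If $\Gamma$ contains a modal theory $S$, then so does $\Gamma^\xi$.

Put $Q^\eta_0(\theta)=\theta$ and $Q^\eta_{m+1}(\theta)=\theta\wedge\dm\eta Q^\eta_m(\theta)$. The next lemma is a well-known pigeonhole argument (see, e.g., \cite{BekU}).

\begin{lemma}\label{LemPigeon}
If $Q^\eta_m(\theta)$ is $S$-consistent and $\xi_1,\dots,\xi_m\peq\eta$, then for any $\psi_1,\dots,\psi_m$ the formula $\theta\wedge\bigwedge_{j}([\xi_j]\psi_j\to\psi_j)$ is $S$-consistent.
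\end{lemma}

\begin{proof}
Choose maximal consistent sets $\Gamma_m,\dots,\Gamma_0$ containing $S$, with $Q^\eta_i(\theta)\in\Gamma_i$ and $\Gamma_{i+1}^\eta\subseteq\Gamma_i$. If $[\xi_j]\psi_j\in\Gamma_i$, then $\psi_j\in\Gamma_k$ for all $k<i$. So each of the $m$ implications is missing from at most one of the $m+1$ sets, and all of the sets contain $\theta$.
\end{proof}

\section{Iterated $\omega$-provability}\label{SecOmega}

We work in second-order arithmetic, with $\prec$ given by a $\Sigma^0_1$ formula. The classes $\Sigma^0_n$ and $\Pi^0_n$ are taken without set parameters, and \emph{sound} means true in the full standard model. A theory $T$ is \emph{representable} if it comes with an elementary presentation; $\Box_T$ is the corresponding standard provability predicate. We identify finite objects with their codes. Number variables under a provability predicate stand for the numerals of their values.

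Following \cite{FJ}, a set $X$ of pairs is an \emph{iterated provability class} for $T$ if $(\lambda,\phi)\in X$ is equivalent to
\begin{equation}\label{EqRec}
\Box_T\phi\ \vee\ \exists\psi\,\exists\xi{\prec}\lambda\,\big(\forall n\,(\xi,\psi(\bar n))\in X\ \wedge\ \Box_T(\forall x\,\psi(x)\to\phi)\big).
\end{equation}
The formula $\pr\lambda\phi$ says that $(\lambda,\phi)$ belongs to every such class.

\begin{definition}
A representable theory $T\supseteq\mathrm{ACA}_0$ is \emph{suitable} if it proves that $\prec$ is a well-order with least element $0$ and that there is an iterated provability class for $T$.
\end{definition}

These are the hypotheses of \cite[Theorem 8.2]{FJ} without soundness; that $0$ is provably least is a standing convention there. Since a suitable $T$ proves that $\prec$ is linear, $\prec$ is provably $\Delta^0_1$. We quote the following from \cite[Lemmas 4.2, 4.4, 4.6, 5.6, 5.11, 6.1, 6.2, 6.4 and 6.5]{FJ}.

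\begin{lemma}\label{LemFJ}
A suitable theory $T$ proves the following, with $\xi,\zeta,\phi,\psi$ universally quantified:
\begin{enumerate}
\item the pairs $(\xi,\phi)$ such that $\pr\xi\phi$ form a set, which is the unique iterated provability class for $T$;
\item $\pr0\phi\leftrightarrow\Box_T\phi$;
\item $\pr\xi(\phi\to\psi)\to(\pr\xi\phi\to\pr\xi\psi)$ and $\pr\xi\phi\to\pr\xi\pr\xi\phi$;
\item if $\xi\prec\zeta$, then $\pr\xi\phi\to\pr\zeta\phi$ and $\neg\pr\xi\phi\to\pr\zeta\neg\pr\xi\phi$.
\end{enumerate}
Moreover, for every sentence $\theta$, the theory $T+\theta$ is suitable and $T$ proves $[\xi]_{T+\theta}\phi\leftrightarrow\pr\xi(\theta\to\phi)$.
\end{lemma}

By the first item, $T$ has induction for formulas that are arithmetic in the relation $\pr\xi\phi$. L\"ob's axiom for $\pr\xi$, with $\xi$ and $\phi$ variable, follows by the usual fixpoint argument.

Sound suitable theories exist \cite[Section 5]{FJ}. If $T$ is one, then induction along $\prec$ shows that $\theta$ is true whenever $\pr\xi\theta$ is. In particular, all worms are then true.

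An \emph{interpretation} $f$ assigns sentences to the propositional variables. It extends to a map $f_T$ on all modal formulas by reading $[\xi]$ as $\pr\xi$. If $\phi$ has no variables we write $\phi_T$ for $f_T(\phi)$, and say that $T$ \emph{refutes} $\phi$ if $T\vdash\neg\phi_T$.

\begin{definition}
Let $\Th(T,f)=\{\phi:T\vdash f_T(\phi)\}$. A set $S$ is \emph{realized} in $T$ if $S=\Th(T,f)$ for some recursive $f$. We also put
\[
L_T=\glp+\{\neg A: A\text{ is a worm refuted by }T\}.
\]
\end{definition}

By Lemma \ref{LemFJ}, $\Th(T,f)$ is a modal theory containing $L_T$. Thus $T$, $L_T$ and $\Th(T,f)$ all refute the same worms. By Lemma \ref{LemLeast}, $L_T$ is $\glp$ or $\glp+\neg W$ for one worm $W$, so it is decidable. In algebraic terms, $S$ is realized in $T$ when the algebra of modal formulas modulo $S$ embeds recursively into the \emph{provability algebra} of $T$, that is, its Lindenbaum algebra with the operators $\pr\xi$.

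We will compare $\xi$-proofs by size. As in \cite{FJ}, let $\Prf(x,\xi,\phi)$ say that $x$ codes either a $T$-proof of $\phi$, or a triple $(\eta,\psi,d)$ where $\eta\prec\xi$, $d$ is a $T$-proof of $\forall y\,\psi(y)\to\phi$, and $\forall n\,\pr\eta\psi(n)$. By \eqref{EqRec}, $T$ proves $\pr\xi\phi\leftrightarrow\exists x\,\Prf(x,\xi,\phi)$. Say that a statement $\theta$, possibly with number parameters, \emph{persists at $\xi$} if $\theta\to\pr\xi\theta$.

\begin{lemma}\label{LemPersist}
Provably in a suitable $T$, the following persist at $\xi$:
\begin{enumerate}
\item $\Sigma^0_1$ statements and, if $\xi\succ0$, $\Pi^0_1$ statements;
\item $\pr\eta\phi$ for $\eta\peq\xi$, and $\neg\pr\eta\phi$ for $\eta\prec\xi$;
\item $\Prf(x,\xi,\phi)$ and $\neg\Prf(x,\xi,\phi)$.
\end{enumerate}
Persistence at $\xi$ is preserved by $\wedge$, $\vee$, existential number quantifiers and bounded universal quantifiers.
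\end{lemma}

\begin{proof}
The closure properties follow from distribution, with an induction on the bound in the last case. The first item follows from formalized $\Sigma^0_1$-completeness and \eqref{EqRec}, and the second from Lemma \ref{LemFJ}.

The only part of $\Prf$ that is not $\Delta^0_1$ is $\forall n\,\pr\eta\psi(n)$, where $\eta\prec\xi$. If it holds, then $\pr\eta\pr\eta\psi(n)$ for all $n$, and \eqref{EqRec} yields $\pr\xi\forall n\,\pr\eta\psi(n)$. Its negation persists by the second item.
\end{proof}

\section{Tableaux}\label{SecTab}

The logic $\glp$ is Kripke incomplete. We will use finite trees whose nodes carry sets of formulas subject only to local conditions.

\begin{definition}
A \emph{tableau} $t$ consists of a finite set $\Sigma_t$ of modal formulas closed under subformulas, a finite tree with root $r$ and, for each node $w$, a \emph{label} $\lambda_w$ and a set $t(w)\subseteq\Sigma_t$. We require that $\lambda_r=0$, that $\lambda_u\peq\lambda_v$ whenever $v$ is a child of $u$, and that membership in each $t(w)$ obeys the truth tables for $\bot,\neg,\wedge$ on $\Sigma_t$. Moreover, if $v$ is a child of $u$ and $[\xi]\psi\in\Sigma_t$, then
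\begin{itemize}
\item[(a)] if $\xi\prec\lambda_v$, then $[\xi]\psi\in t(u)$ if and only if $[\xi]\psi\in t(v)$;
\item[(b)] if $\xi\peq\lambda_v$ and $[\xi]\psi\in t(u)$, then $\psi,[\xi]\psi\in t(v)$.
\end{itemize}
The tableau is \emph{full at $\xi$} if, in addition,
\begin{itemize}
\item[(c)] whenever $\lambda_u\peq\xi$ and $[\xi]\psi\in\Sigma_t\setminus t(u)$, the node $u$ has a child $v$ with $\lambda_v=\xi$ and $\psi\notin t(v)$.
\end{itemize}
It is \emph{full} if it is full at every $\xi$.
\end{definition}

These notions are $\Delta^0_1$ in any suitable theory. Thus true facts about the structure of a tableau may be used under $\Box_T$, and we do so without comment.

We write $w|\xi$ for the last node with label $\peq\xi$ on the path from $r$ to $w$. By (a), $t(w)$ and $t(w|\xi)$ contain the same formulas of the form $[\xi]\psi$. The shape of $t$ is recorded by the formulas
\[
\chi_u=\bigwedge\{\dm{\lambda_v}\chi_v: v\text{ is a child of }u\},\qquad\qquad\chi_t=\chi_r ,
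\]
where the empty conjunction is $\top$. By Lemma \ref{LemKnown}, $\chi_t$ is equivalent to a worm.

\begin{lemma}\label{LemTab}
From a finite set $\Sigma$ closed under subformulas one can compute a finite list of full tableaux $t$ with $\Sigma_t=\Sigma$ such that the following holds. For every modal theory $S$ and every maximal consistent $\Gamma\supseteq S$, some $t$ on the list satisfies $t(r)=\Gamma\cap\Sigma$, $\chi_t\in\Gamma$, and $S\cap\Sigma\subseteq t(w)$ for all $w$.
\end{lemma}

\begin{proof}
We grow a tree of maximal consistent sets, starting from $\Gamma_r=\Gamma$. For each node $u$ and each $[\xi]\psi\in\Sigma\setminus\Gamma_u$ with $\lambda_u\peq\xi$, L\"ob's axiom gives $\dm\xi(\neg\psi\wedge[\xi]\psi)\in\Gamma_u$. We add a child $v$ with
\[
\lambda_v=\xi\qquad\text{and}\qquad\Gamma_v\supseteq\Gamma_u^\xi\cup\{\neg\psi,[\xi]\psi\}.
\]
Every $\Gamma_w$ contains $S$. Put $t(w)=\Gamma_w\cap\Sigma$. Then (c) holds by construction. Conditions (a) and (b) hold because $[\xi]\psi$ implies $[\zeta](\psi\wedge[\xi]\psi)$ for $\xi\peq\zeta$, while $\neg[\xi]\psi$ implies $[\zeta]\neg[\xi]\psi$ for $\xi\prec\zeta$.

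By (b), the formula $[\xi]\psi$ for which $v$ was added belongs to all descendants of $v$, so it is not used again on that branch. Hence depth and branching are at most $|\Sigma|$, and all labels of non-root nodes occur in $\Sigma$. Up to isomorphism there are finitely many such tableaux, and they can be listed. Finally, induction from the leaves gives $\chi_u\in\Gamma_u$ for all $u$.
\end{proof}

\section{Completeness}\label{SecCom}

In this section we determine the provability logic of an arbitrary suitable theory. The construction draws on several earlier ones.
\begin{enumerate}
\item The idea of moving to a node when it is refuted is Solovay's \cite{Sol}.
\item De Jongh, Jumelet and Montagna \cite{JJM} replaced his recursive function by fixpoints that compare proofs.
\item Giving priority to the lower modalities is the basis of the proofs by Japaridze \cite{Jap}, Ignatiev \cite{Ign} and Beklemishev \cite{BekS}. The codes for $\xi$-proofs come from \cite{FJ}.
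\item Becker and Sierra Miranda \cite{BS} embed failed proof searches instead of Kripke models, for $\mathsf{GL}$ and a bimodal logic, and announce a version for $\mathsf{GLP}_\omega$. Our tableaux play a similar role.
\end{enumerate}
Two further features matter here. The tableau is a variable of our formulas, so $T$ can reason about tableaux of nonstandard size. Also, the construction needs only that $T$ does not refute $\chi_t$, and this takes the place of soundness.

\begin{theorem}\label{ThmComplete}
For every suitable $T$ there is a recursive interpretation $f$ such that the following are equivalent for all modal formulas $\phi$:
\begin{enumerate}
\item $\phi\in L_T$;
\item $T\vdash g_T(\phi)$ for every interpretation $g$;
\item $T\vdash f_T(\phi)$.
\end{enumerate}
In particular, $\glp$ is complete for $T$ if and only if $T$ refutes no worm.
\end{theorem}

The proof is given at the end of the section. Until then, $T$ is any suitable theory.

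\subsection{Solovay formulas}

We define a formula $\sigma(t,w)$, abbreviated $\sigma_w$, by the fixpoint theorem.

\begin{definition}
Let $u$ be a node of a tableau $t$. A \emph{bid at $u$} is a triple $(\lambda_v,x,v)$ such that $v$ is a child of $u$ and $\Prf(x,\lambda_v,\neg\sigma(\bar t,\bar v))$. Bids are ordered lexicographically, using $\prec$ in the first coordinate and $<$ in the others. A child of $u$ is \emph{chosen} if it is the last coordinate of the least bid at $u$.

The formula $\tau_w$ says that every node other than $r$ on the path from $r$ to $w$ is chosen. The formula $\sigma_w$ says that $\tau_w$ holds and no child of $w$ is chosen.
\end{definition}

A tableau has finitely many labels, so $T$ proves that if there is a bid at $u$ then there is a least one.

\begin{lemma}\label{LemSol}
The theory $T$ proves the following for all tableaux $t$ and all $\xi$.
\begin{enumerate}
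\item There is exactly one $w$ with $\sigma_w$, and $\tau_u$ holds just when $u$ is on the path from $r$ to this $w$.
\item If $u\neq r$ and $\tau_u$, then $\pr{\lambda_u}(\tau_u\wedge\neg\sigma_u)$.
\item If $\sigma_w$ and $v$ is a child of $w|\xi$ with $\lambda_v\peq\xi$, then $\neg\pr{\lambda_v}\neg\sigma_v$.
\item If $\sigma_w$ and $u=w|\xi$, then
\[
\pr\xi\Big(\sigma_u\vee\bigvee\{\tau_v: v\text{ is a child of }u\text{ and }\lambda_v\seq\xi\}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We argue in $T$.

1. Each node has at most one chosen child. So the nodes $u$ with $\tau_u$ form a path starting at $r$, and $w$ is its last node.

2. A child $v$ of a node is chosen if and only if there is $x$ such that $\Prf(x,\lambda_v,\neg\sigma_v)$ and, for all children $v'$ of the same node,
\begin{itemize}
\item if $\lambda_{v'}\prec\lambda_v$, then $\neg\pr{\lambda_{v'}}\neg\sigma_{v'}$;
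\item if $\lambda_{v'}=\lambda_v$, then $\neg\Prf(x',\lambda_v,\neg\sigma_{v'})$ for all $x'\leq x$ such that $(x',v')$ precedes $(x,v)$.
\end{itemize}
By Lemma \ref{LemPersist}, this persists at $\lambda_v$. Labels do not decrease along the path to $u$, so $\tau_u$ persists at $\lambda_u$. Since $u$ is chosen, we also have $\pr{\lambda_u}\neg\sigma_u$.

3. Otherwise there is a bid at $w|\xi$ with label $\peq\xi$, so some child of $w|\xi$ with label $\peq\xi$ is chosen. By item 1 this child lies on the path to $w$, contrary to the definition of $w|\xi$.

4. We have $\pr\xi\tau_u$, trivially if $u=r$ and by item 2 otherwise. By item 3, $\neg\pr{\lambda_v}\neg\sigma_v$ holds for all children $v$ of $u$ with $\lambda_v\prec\xi$. This persists at $\xi$, so it is $\xi$-provable that none of these children is chosen. The claim follows.
\end{proof}

\begin{lemma}\label{LemWorm}
Let $t$ be a tableau. If $T\vdash\neg\sigma(\bar t,r)$, then $\neg\chi_t\in L_T$.
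\end{lemma}

\begin{proof}
We show by induction from the leaves that
\[
T\vdash\tau_u\wedge\neg\sigma_u\to\neg(\chi_u)_T .
\]
In $T$, the antecedent gives $\tau_v$ for some child $v$ of $u$. By Lemma \ref{LemSol}.2 we have $\pr{\lambda_v}(\tau_v\wedge\neg\sigma_v)$. The induction hypothesis, used under the box, yields $\pr{\lambda_v}\neg(\chi_v)_T$, so a conjunct of $(\chi_u)_T$ fails.

Since $\tau_r$ is provable, $T$ refutes $\chi_t$, and $\chi_t$ is equivalent to a worm.
\end{proof}

\subsection{Truth definitions}

Let $\Val(t,x)$ be the formula $\exists w\,(\sigma(t,w)\wedge x\in t(w))$. Call $t$ \emph{safe} if, for every $[\xi]\psi\in t(r)$, either $\psi\in t(r)$ or $\pr\xi\neg\sigma(t,r)$. Note that $\Box_T\neg\sigma(t,r)$ implies that $t$ is safe.

\begin{lemma}\label{LemVal}
The theory $T$ proves, for all tableaux $t$, that $\Val(t,\cdot)$ obeys the truth tables on $\Sigma_t$ and that, for all $[\xi]\psi\in\Sigma_t$,
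\begin{enumerate}
\item if $t$ is full at $\xi$, then $\pr\xi\Val(t,\psi)\to\Val(t,[\xi]\psi)$;
\item if $t$ is safe, then $\Val(t,[\xi]\psi)\to\pr\xi\Val(t,\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The claim on truth tables follows from Lemma \ref{LemSol}.1. Arguing in $T$, let $w$ satisfy $\sigma_w$ and put $u=w|\xi$.

1. Suppose $[\xi]\psi\notin t(w)$. Then $[\xi]\psi\notin t(u)$, so $u$ has a child $v$ with $\lambda_v=\xi$ and $\psi\notin t(v)$. Thus $\Box_T(\Val(t,\psi)\to\neg\sigma_v)$. By Lemma \ref{LemSol}.3, $\neg\pr\xi\Val(t,\psi)$.

2. Suppose $[\xi]\psi\in t(w)$, so that $[\xi]\psi\in t(u)$. Let $v$ be a child of $u$ with $\lambda_v\seq\xi$. By (b), $v$ and all its descendants contain $\psi$, so $\Box_T(\tau_v\to\Val(t,\psi))$. Hence Lemma \ref{LemSol}.4 gives $\pr\xi(\sigma_u\vee\Val(t,\psi))$. It now suffices to have $\psi\in t(u)$ or $\pr\xi\neg\sigma_u$. For $u\neq r$ the latter follows from Lemma \ref{LemSol}.2, and for $u=r$ one of the two holds by safety.
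\end{proof}

\begin{lemma}\label{LemPos}
For each worm $A$, $T$ proves that $\Val(t,A)\to A_T$ for all full tableaux $t$.
\end{lemma}

\begin{proof}
We use induction on $A$, the case of $\top$ being trivial. By Lemma \ref{LemVal}.1, $\Val(t,\dm\xi B)$ implies $\neg\pr\xi\Val(t,\neg B)$. The induction hypothesis gives $\Box_T(\neg B_T\to\Val(t,\neg B))$, and so $\neg\pr\xi\neg B_T$.
\end{proof}

Let $\Sigma$ be a set of modal formulas closed under subformulas. A formula $V(x)$ is a \emph{truth definition for $\Sigma$} in an extension $T'$ of $T$ if $T'$ proves each instance of the truth tables for $V$ on $\Sigma$, as well as $V([\xi]\psi)\leftrightarrow\pr\xi V(\psi)$ for each $[\xi]\psi\in\Sigma$. The interpretation \emph{given by} $V$ is $f(p)=V(\bar p)$; it is recursive.

\begin{lemma}\label{LemTruth}
Suppose that $T\vdash\Theta\to\Box_T\Theta$, that $V$ is a truth definition for $\Sigma$ in $T+\Theta$, and that $f$ is given by $V$. Then $T+\Theta\vdash f_T(\phi)\leftrightarrow V(\phi)$ for all $\phi\in\Sigma$.
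\end{lemma}

\begin{proof}
We use induction on $\phi$. For $\phi=[\xi]\psi$, the induction hypothesis and $\Theta\to\Box_T\Theta$ give $T+\Theta\vdash\Box_T(f_T(\psi)\leftrightarrow V(\psi))$. The other cases are immediate.
\end{proof}

\begin{lemma}\label{LemOne}
Let $t$ be a full tableau, let $\phi\in\Sigma_t\setminus t(r)$, and let $g$ be given by $\Val(\bar t,\cdot)$. If $T\vdash g_T(\phi)$, then $\neg\chi_t\in L_T$.
\end{lemma}

\begin{proof}
Let $\Theta$ be $\Box_T\neg\sigma_r$. By Lemmas \ref{LemVal} and \ref{LemTruth}, $T+\Theta$ proves $\Val(\bar t,\phi)$, and hence $\neg\sigma_r$. By L\"ob's theorem $T\vdash\neg\sigma_r$, so Lemma \ref{LemWorm} applies.
\end{proof}

It remains to merge these interpretations, which we do by the diagonal argument used for $\mathsf{GL}$ in \cite{Boo}.

\begin{proof}[Proof of Theorem \ref{ThmComplete}]
We have seen that 1 implies 2, and 2 implies 3 for any $f$. By the fixpoint theorem, define a formula $V$, and the interpretation $f$ given by it, as follows. A \emph{trigger} is a tuple $(y,\phi,t,z)$ where $y$ is a $T$-proof of $f_T(\phi)$, $t$ is a full tableau with $\phi\in\Sigma_t\setminus t(r)$, and $z$ is a run of a fixed decision procedure showing that $\neg\chi_t\notin L_T$. The formula $V(x)$ says that there is a trigger and that $\Val(t,x)$ holds for the tableau $t$ of the least trigger.

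Suppose there is a trigger, and let $(y,\phi,t,z)$ be the least. Then $T$ proves that it is the least, so $T\vdash V(x)\leftrightarrow\Val(\bar t,x)$. Since $T\vdash f_T(\phi)$, Lemma \ref{LemOne} gives $\neg\chi_t\in L_T$, a contradiction. So there are no triggers.

Now let $\phi\notin L_T$. Applying Lemma \ref{LemTab} to a maximal consistent extension of $L_T\cup\{\neg\phi\}$, we get a full $t$ with $\phi\in\Sigma_t\setminus t(r)$ and $\neg\chi_t\notin L_T$. A proof of $f_T(\phi)$ would yield a trigger, so $T\nvdash f_T(\phi)$.

The last claim of the theorem holds because $\glp$ refutes no worm, $<_0$ being irreflexive.
\end{proof}

\section{Unsound theories}\label{SecUnsound}

A theory that proves a false $\Sigma^0_1$ sentence can name a number which it proves to exceed each numeral. We use this number to select one tableau that deals with all standard formulas. The result is the polymodal counterpart of Shavrukov's theorem for theories that are not $\Sigma^0_1$-sound \cite{Sha,Zam}, from which we borrow the idea of using models of nonstandard finite stages of an r.e.\ theory.

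\begin{theorem}\label{ThmUnsound}
Let $T$ be a suitable theory that proves a false $\Sigma^0_1$ sentence. A modal theory $S$ is realized in $T$ if and only if $S$ is r.e.\ and refutes the same worms as $T$.
\end{theorem}

The conditions are clearly necessary, so assume that $S$ satisfies them. If $S$ refutes $\top$, then $S$ and $T$ are both inconsistent and any interpretation works. Otherwise we fix the following notation.
\begin{itemize}
\item If $S$ refutes a worm, let $\dm\zeta A$ be the least one, and call $\eta$ \emph{low} if $\eta\prec\zeta$.
\item If $S$ refutes no worm, let $A=\top$ and call every $\eta$ \emph{low}.
\end{itemize}
Let $\alpha_0,\alpha_1,\dots$ be a primitive recursive enumeration of $S$. Let $\Sigma_n$ consist of the subformulas of $A,\alpha_0,\dots,\alpha_n$ and of the formulas with code at most $n$. A tableau $t$ is \emph{$n$-good} if it is full, $\Sigma_n\subseteq\Sigma_t$, and all its nodes contain $\alpha_0,\dots,\alpha_n$; it is then also $m$-good for $m\leq n$. It is a \emph{reserve} if $A\in t(r)$ and $\psi\in t(r)$ whenever $[\eta]\psi\in t(r)$ with $\eta$ low.

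\begin{lemma}\label{LemReserve}
For every $n$ there is an $n$-good reserve.
\end{lemma}

\begin{proof}
We claim that $A$ is $S$-consistent, and that so is $Q^\eta_m(A)$ for all $m$ and all low $\eta$. These formulas are equivalent to worms, so we may assume that $S$ refutes a worm. Clearly $A<_0\dm\zeta A$. For $\eta\prec\zeta$, the formula $\dm\zeta Q^\eta_m(A)$ implies $[\zeta]\dm\eta Q^\eta_m(A)$, and hence $\dm\zeta Q^\eta_{m+1}(A)$. By induction, $\dm\zeta A$ implies $\dm\zeta Q^\eta_m(A)$, and so $\dm0Q^\eta_m(A)$, for all $m$. The claim follows from the minimality of $\dm\zeta A$.

By Lemma \ref{LemPigeon}, applied with the greatest low index in $\Sigma_n$ if there is one, some maximal consistent $\Gamma\supseteq S$ contains $A$ and all $[\eta]\psi\to\psi$ with $[\eta]\psi\in\Sigma_n$ and $\eta$ low. Now apply Lemma \ref{LemTab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmUnsound}]
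Let $T\vdash\exists x\,\delta(x)$, where $\delta$ is bounded and has no true instance. Within $T$, let $c$ be the least witness. Then $T\vdash c>\bar n$ for each $n$.

Let $E(y)$ be the set of those $t$ on the list of Lemma \ref{LemTab} for $\Sigma_y$ such that $\neg\chi_t\notin L_T$. Fix an algorithm for the total recursive function $E$; we do not need $T$ to prove its totality. By the fixpoint theorem, let
\[
T\vdash V(x)\leftrightarrow\exists t\,(\Sel(t)\wedge\Val(t,x)),
\]
where $\Sel$ is defined from the code of $V$ as follows. A \emph{trigger} is now a tuple $(y,\phi,t,z)$ such that $y$ is a $T$-proof of $V(\bar\phi)$, $z$ is the computation of $E(y)$, $t$ is a $y$-good tableau in its output, and $\phi\in\Sigma_t\setminus t(r)$.
\begin{itemize}
\item If there is a trigger $\leq c$, then $\Sel(t)$ says that $t$ is the tableau of the least trigger.
\item Otherwise, take the greatest $n\leq c$ for which some $n$-good reserve has code $\leq c$. Then $\Sel(t)$ says that $t$ is the least such reserve.
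\end{itemize}
By Lemma \ref{LemReserve} for $n=0$, $T$ proves that exactly one $t$ is selected, and that it is full. As $\Sel$ is provably $\Sigma^0_1$,
\begin{equation}\label{EqSel}
T\vdash\Sel(t)\to\Box_T\forall x\,(V(x)\leftrightarrow\Val(t,x)).
\end{equation}

\emph{Step 1: there are no triggers in the standard model.} If $(y,\phi,t,z)$ were the least one, then $T$ would prove that it is the least and that it is below $c$. So $T$ would prove $\Sel(\bar t)$ and $V(\bar\phi)$, hence $\Val(\bar t,\bar\phi)$, and hence $\neg\sigma(\bar t,r)$. By Lemma \ref{LemWorm} this contradicts $t\in E(y)$.

\emph{Step 2: for each $n$, $T$ proves that the selected tableau is $n$-good.} For each $y\leq n$, $T$ verifies the computation of $E(y)$. This leaves an explicit finite list of candidates for a trigger beginning with $y$, and by Step 1 $T$ refutes each of them. So, within $T$, a tableau coming from a trigger is $y$-good for some $y>n$. If there is no trigger $\leq c$, we use instead that the $n$-good reserve of Lemma \ref{LemReserve}, like $n$ itself, is provably below $c$.

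\emph{Step 3: $T$ proves that the selected tableau $t$ is safe.} We argue in $T$. Suppose that $t$ comes from a trigger $(y,\phi,t,z)$. Then $\Box_TV(\phi)$, so $\Box_T\Val(t,\phi)$ by \eqref{EqSel}. Since $\phi\notin t(r)$, we obtain $\Box_T\neg\sigma(t,r)$.

Otherwise $t$ is a reserve. Let $[\xi]\psi\in t(r)$. If $\xi$ is low, then $\psi\in t(r)$. If not, then $\xi\seq\zeta$, and $\pr\zeta\neg A_T$ is available because $T$ refutes the same worms as $S$. Since $A\in t(r)$, Lemma \ref{LemPos} gives $\Box_T(\sigma(t,r)\to A_T)$. Therefore $\pr\xi\neg\sigma(t,r)$.

\emph{Step 4: the interpretation $f$ given by $V$ realizes $S$.} By Steps 2 and 3, \eqref{EqSel} and Lemma \ref{LemVal}, $V$ is a truth definition in $T$ for the set of all modal formulas. By Lemma \ref{LemTruth}, $T\vdash f_T(\phi)\leftrightarrow V(\bar\phi)$ for every $\phi$.

If $\phi\in S$, then $\phi$ is some $\alpha_n$, and $T\vdash V(\bar\phi)$ by Step 2. Suppose that $\phi\notin S$ but $T\vdash V(\bar\phi)$. By padding, choose a proof $y$ so large that $\phi\in\Sigma_y$. Lemma \ref{LemTab} gives a $y$-good $t$ on the list for $\Sigma_y$ with $\phi\notin t(r)$ and $\neg\chi_t\notin S$. As $L_T\subseteq S$, we have $t\in E(y)$. This produces a trigger, contrary to Step 1.
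\end{proof}

\begin{corollary}\label{CorAll}
Let $T$ be a suitable theory that refutes no worm, for instance a sound one. Every r.e.\ modal theory $S$ is realized in $T+\theta$ for some sentence $\theta$. In particular, each logic $\glp+\neg W$, with $W$ a worm, is the provability logic of a finite extension of $T$.
\end{corollary}

\begin{proof}
Suppose $T\vdash\theta\to\Box_T\theta$, and let $U=T+\theta$. By Lemma \ref{LemFJ}, $U$ is suitable and proves $[\xi]_U\phi\leftrightarrow\pr\xi\phi$. By induction, $U\vdash B_U\leftrightarrow B_T$ for each worm $B$. So $U$ refutes $B$ if and only if $T\vdash\theta\to\neg B_T$. We choose such a $\theta$ so that Theorem \ref{ThmUnsound} applies to $U$ and $S$.

If $W$ is the least worm refuted by $S$, take $\theta=(\neg W\wedge[0]\neg W)_T$. Then $U$ proves the false $\Sigma^0_1$ sentence $\Box_T\neg W_T$. By Theorem \ref{ThmComplete} for $T$ and \eqref{EqDed}, $U$ refutes the same worms as $\glp+\neg W$. By Lemma \ref{LemLeast}, these are the worms refuted by $S$.

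If $S$ refutes no worm, consider $T+\{B_T:B\text{ a worm}\}$. This theory is r.e., and it is consistent by Lemma \ref{LemKnown}. By G\"odel's theorem it is consistent with some false $\Sigma^0_1$ sentence, which we take as $\theta$.
\end{proof}

\section{Sound theories}\label{SecSound}

Over a sound theory, a provable disjunction of provability statements has a true disjunct. This leads to the following adaptation of Shavrukov's condition \cite{Sha}.

\begin{definition}
A modal theory $S$ has the \emph{strong disjunction property} if, for all $\xi$ and all $m,k\geq0$,
\[
[\xi]^m\bot\vee[0]\psi_1\vee\dots\vee[0]\psi_k\in S\quad\Longrightarrow\quad\psi_i\in S\text{ for some }i .
\]
\end{definition}

\begin{lemma}\label{LemNec}
Every modal theory realized in a sound suitable $T$ has the strong disjunction property.
\end{lemma}

\begin{proof}
If $T$ proves the interpretation of the disjunction, then some disjunct is true. It is not $([\xi]^m\bot)_T$, so $\Box_Tf_T(\psi_i)$ is true for some $i$.
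\end{proof}

\begin{theorem}\label{ThmSound}
Let $T$ be sound and suitable, let $S=\glp+\alpha$, and let $\Sigma$ be the set of subformulas of $\alpha$. The following are equivalent:
\begin{enumerate}
\item $S$ is realized in $T$;
\item $S$ has the strong disjunction property;
\item the formula $\beta\wedge\bigwedge_{[\xi]\psi\in\Sigma}([\xi]\psi\to\psi)$ is $S$-consistent, where
\[
\beta=\bigwedge\{\neg[0]\psi:[0]\psi\in\Sigma\text{ and }\psi\notin S\}.
\]
\end{enumerate}
In particular, it is decidable from $\alpha$ whether $S$ is realized in $T$.
\end{theorem}

\begin{proof}
Condition 3 is decidable by \eqref{EqDed}, and Lemma \ref{LemNec} shows that 1 implies 2. Assume 2, and let $\eta\succ0$ bound the indices in $\Sigma$. Then $\beta\wedge\dm\eta^m\top$ is $S$-consistent for all $m$. It implies $Q^\eta_m(\beta)$, because $\beta$ implies $[\eta]\beta$. So Lemma \ref{LemPigeon} yields 3.

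Now assume 3. Apply Lemma \ref{LemTab} to $\Sigma$ and to a maximal consistent $\Gamma\supseteq S$ containing the formula in 3. From the resulting tableau, delete the children of $r$ with label $0$ together with their descendants. What remains is a tableau $d$ which is full at every $\xi\succ0$. It is provably safe, as $[\xi]\psi\in d(r)$ implies $\psi\in d(r)$. By (a) and the choice of $\Gamma$, for all nodes $w$ and all $[0]\psi\in\Sigma$,
\begin{equation}\label{EqZero}
[0]\psi\in d(w)\iff\psi\in S .
\end{equation}

Call a tableau $t$ \emph{admissible} if it is full, $\Sigma\subseteq\Sigma_t$, and each node contains the finite set $S\cap\Sigma$. By Lemma \ref{LemTab}, for each $\phi\notin S$ there is an admissible $t_\phi$ with $\phi\in\Sigma_{t_\phi}\setminus t_\phi(r)$.

We define $\Sel$ by the fixpoint theorem, writing $\rho(t)$ for $\Sel(t)\wedge\sigma(t,r)$. A \emph{trigger} is a pair $(y,t)$ where $t$ is admissible and $y$ is a $T$-proof of $\neg\rho(\bar t)$. The formula $\Sel(t)$ says that there is a trigger and that $t$ is the tableau of the least one. Let $V(x)$ say that $\Val(t,x)$ holds, where $t$ is the selected tableau if there is a trigger and $t=d$ otherwise. Let $f$ be given by $V$.

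As before, \eqref{EqSel} holds. Moreover, in $T$, $\Sel(t)$ implies both $\Box_T\Sel(t)$ and $\Box_T\neg\rho(t)$, and hence $\Box_T\neg\sigma(t,r)$. Thus
\begin{equation}\label{EqSafe}
T\vdash\Sel(t)\to t\text{ is admissible and safe}.
\end{equation}

\emph{Step 1: $\Th(T,f)\subseteq S$.} There are no triggers in the standard model. Indeed, the least trigger $(y,t)$ would give $T\vdash\neg\sigma(\bar t,r)$, and by Lemma \ref{LemWorm} the sound theory $T$ would refute a worm. So $T+\rho(\bar t)$ is consistent for each admissible $t$.

Let $\phi\notin S$ and $t=t_\phi$. By \eqref{EqSel}, \eqref{EqSafe} and Lemma \ref{LemVal}, $V$ is a truth definition for $\Sigma_t$ in $T+\Sel(\bar t)$. By Lemma \ref{LemTruth}, $T+\rho(\bar t)\vdash\neg f_T(\phi)$. Hence $T\nvdash f_T(\phi)$.

\emph{Step 2: $S\subseteq\Th(T,f)$.} Every node of $d$ and of any admissible tableau contains $S\cap\Sigma$. So $T\vdash V(\psi)$ for each $\psi\in S\cap\Sigma$, and in particular for $\alpha$. By Lemma \ref{LemTruth}, it suffices to show that $V$ is a truth definition for $\Sigma$ in $T$. The truth tables are clear. Fix $[\xi]\psi\in\Sigma$; we prove in $T$ that $V([\xi]\psi)\leftrightarrow\pr\xi V(\psi)$.

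If there is a trigger, this follows from \eqref{EqSel}, \eqref{EqSafe} and Lemma \ref{LemVal}. Suppose there is none. If $\xi\succ0$, this $\Pi^0_1$ fact persists at $\xi$, so $\pr\xi(V(\psi)\leftrightarrow\Val(d,\psi))$, and we apply Lemma \ref{LemVal} to $d$. If $\xi=0$ and $\psi\in S$, then $V([0]\psi)$ holds by \eqref{EqZero}, and $\Box_TV(\psi)$ holds because $V(\psi)$ is provable. If $\xi=0$ and $\psi\notin S$, then $V([0]\psi)$ fails by \eqref{EqZero}. Since $\rho(\bar t_\psi)\to\neg V(\psi)$ is provable, $\Box_TV(\psi)$ would give a proof of $\neg\rho(\bar t_\psi)$, and hence a trigger. So $\Box_TV(\psi)$ fails as well.
\end{proof}

For example, $\alpha=[1]p$ satisfies condition 3, as one sees by substituting $\top$ for $p$. So every sound suitable $T$ has a provably $\omega$-provable sentence which satisfies no modal laws in $T$ beyond the consequences of $[1]p$. Among modal substitutions, by contrast, $[1]p$ has no maximal unifier \cite{BekU}.

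\appendix

\section{An afterword on infinite axiomatizations}\label{AppSharp}

Shavrukov's theorem suggests that Theorem \ref{ThmSound} should extend to all r.e.\ theories with the strong disjunction property. It does not, and no other condition on $S$ alone can work for all sound theories.

\begin{theorem}\label{ThmSharp}
Let $T$ be sound and suitable. There are a true $\Pi^0_3$ sentence $\pi$ and a modal theory $S$ realized in $T+\pi$ such that $S\not\subseteq\Th(T,f)$ for every interpretation $f$.
\end{theorem}

Such an $S$ is r.e.\ and has the strong disjunction property, by Lemma \ref{LemNec}. It also follows that there is no homomorphism from the provability algebra of $T+\pi$ to that of $T$.

The obstruction is a recursive descending sequence of $\dm1$-consistency statements. We exclude it using L\"ob's axiom, much as in known arguments against descending sequences of reflection principles (see \cite{PW}). To express the sequence with one variable, we index its terms by the formulas
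\[
h_k=\dm2^{k+1}\top\wedge\neg\dm2^{k+2}\top .
\]
For suitable $U$, let $H_U(k)$ be the formula, with $k$ free, saying that the sentence $(\dm2^k\top)_U$ is $2$-consistent and $(\dm2^{k+1}\top)_U$ is not. Its numerical instances are equivalent to the sentences $(h_k)_U$, verifiably in $U$.

\begin{lemma}\label{LemH}
A suitable $U$ proves that $H_U(k)$ holds for at most one $k$, and that $\dm3_U\top\to\forall k\,\dm2_UH_U(k)$.
\end{lemma}

\begin{proof}
We argue in $U$ and omit subscripts. By transitivity, $\dm2^{k+2}\top$ implies $\dm2^{k+1}\top$, and the first claim follows by induction. Next, $\dm3\theta$ implies $[3]\dm2\theta$ and hence $\dm3\dm2\theta$. So $\dm3\top$ gives $\dm3\dm2^{k+1}\top$ for all $k$, by induction. Then $\dm2\dm2^{k+1}\top$ holds, and L\"ob's axiom yields $\dm2H(k)$.
\end{proof}

We write $h_{e,n}$ and $H_U(e,n)$ when $k$ codes the pair $(e,n)$. Define
\begin{align*}
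\beta_{e,0}&=\dm3\top\to\dm1(p\wedge h_{e,0}),\\
\beta_{e,n+1}&=p\wedge h_{e,n}\to\dm1(p\wedge h_{e,n+1}).
\end{align*}
Let $\theta_0,\theta_1,\dots$ be a primitive recursive list of all sentences. Let $P(e,n)$ be the $\Sigma^0_1$ formula saying that $T\vdash f_T(\beta_{e,n})$ when $f(p)=\theta_e$. Let $\pi$ be $\forall e\,\exists n\,\neg P(e,n)$.

\begin{lemma}\label{LemPi}
The sentence $\pi$ is true.
\end{lemma}

\begin{proof}
Suppose that $P(e,n)$ holds for all $n$. Let $D(x)$ be $\theta_e\wedge H_T(\bar e,x)$, and let $\varepsilon$ be $\exists x\,D(x)$. Then $T\vdash D(\bar n)\to\dm1_T\varepsilon$ for each $n$. By \eqref{EqRec}, $\pr1(\varepsilon\to\dm1_T\varepsilon)$ is true, and by L\"ob's axiom so is $\pr1\neg\varepsilon$. But $\dm3_T\top$ is true, so $P(e,0)$ and the soundness of $T$ show that $\dm1_T\varepsilon$ is true, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
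The theory $U=T+\pi$ is sound and suitable. By the fixpoint theorem, choose a sentence $\gamma$ such that
\[
U\vdash\gamma\leftrightarrow\forall e\,\forall n\,\big(H_U(e,n)\wedge P(e,n)\to G(e,n+1)\big),
\]
where $G(e,n)$ is $\dm1_U(\gamma\wedge H_U(e,n))$. Let $g$ send every variable to $\gamma$, and let $S=\Th(U,g)$. If $P(e,n)$ is true then $U$ proves it, and so $\beta_{e,n+1}\in S$.

We claim that also $\beta_{e,0}\in S$ for every $e$. Argue in $U$ and assume $\dm3_U\top$. Suppose that $\neg P(e,n)$ or $G(e,n+1)$ holds. By Lemma \ref{LemPersist}, this disjunction is $2$-provable. Since $H_U$ holds of at most one pair, we obtain $[2]_U(H_U(e,n)\to\gamma)$. By Lemma \ref{LemH} we have $\dm2_U(\gamma\wedge H_U(e,n))$, and hence $G(e,n)$. Now $\pi$ provides an $n$ with $\neg P(e,n)$. So $G(e,n)$ holds for this $n$, and downward induction gives $G(e,0)$. This proves the claim.

Finally, suppose that $S\subseteq\Th(T,f)$, and let $f(p)=\theta_e$. By the claim, $P(e,0)$ holds. If $P(e,n)$ holds, then $\beta_{e,n+1}\in S$, so $P(e,n+1)$ holds. This contradicts Lemma \ref{LemPi}.
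\end{proof}

We leave two questions open: which infinitely axiomatized modal theories are realized in a given sound $T$, and which modal theories other than $L_T$ are realized when $T$ is $\Sigma^0_1$-sound but not sound.

\end{document}
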